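\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Mixed inequalities for arbitrary Schr\"odinger operators]{Mixed inequalities for Schr\"odinger operators with arbitrary potentials and weights of critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove mixed weak type inequalities for singular integrals associated to $L=-\Delta+V$, where $V$ is any nonnegative locally integrable potential on any open subset of $\RR^d$. The first weight is an arbitrary positive supersolution of $L$, so it may be non-doubling and may grow exponentially. The second one is any $A_\infty$ weight, possibly multiplied by a power of the first. The constants do not depend on the potential, the open set or the supersolution.

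The result applies to $\nabla L^{-1/2}$, to $V^\gamma L^{-\gamma}$ and $V^{\gamma-1/2}\nabla L^{-\gamma}$ with $\gamma<1$, to the imaginary powers of $L$ and to the Poisson maximal operator. It fails for higher powers of the supersolution and for second order operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Muckenhoupt's theorem \cite{Muck72} identifies $A_p$ as the class of weights for which the Hardy-Littlewood maximal operator $M$ is bounded on $L^p(w)$, $1<p<\infty$. At the endpoint $p=1$ there is a finer family of estimates, going back to \cite{MW77} and \cite{Saw85}, in which a second weight enters the level set. These \emph{mixed inequalities} have the form
\begin{equation}\label{eq: mixed}
uv\left(\left\{x: \frac{|T(fv)(x)|}{v(x)}>t\right\}\right)\leq \frac{C}{t}\int |f|uv,\qquad t>0.
\end{equation}
E.~Sawyer proved \eqref{eq: mixed} for $T=M$ on the line and $u,v\in A_1$. D.~Cruz-Uribe, J.~M.~Martell and C.~P\'erez \cite{CMP05} reached higher dimensions and Calder\'on-Zygmund operators, and conjectured that $u\in A_1$ and $v\in A_\infty$ suffice. This was confirmed by K.~Li, S.~Ombrosi and C.~P\'erez \cite{LOP19}.

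For a Schr\"odinger operator $L=-\Delta+V$ the study of \eqref{eq: mixed} was started by F.~Berra, G.~Pradolini and P.~Quijano \cite{BPQ22}. They assume that $V\in \mathrm{RH}_q$ with $q>d/2$, so that Shen's critical radius function $\rho$ is available \cite{Shen95}, and they use the classes $A_p^\rho$ of \cite{BHS11}. In \cite{BPQ24} they obtained \eqref{eq: mixed} for all $u\in A_1^\rho$ and $v\in A_\infty^\rho$ when the kernel is pointwise smooth. Two restrictions are built into this theory. The potential must be regular enough to have a critical radius, and the weights can only grow polynomially.

The operators tolerate much larger weights. Exponential growth was allowed in \cite{Bai21} and \cite{DLT24}. Recently Y.~Wang, L.~Yan and Y.~Yang \cite{WYY26} characterized the weights for which $\nabla L^{-1/2}$ is bounded on $L^p(w)$, for $p>1$ and $V\in\mathrm{RH}_q$, $q\geq d/2$. When $V=1$, for instance, $e^{\beta x_1}$ is admissible exactly for $|\beta|<p$. This points to $e^{x_1}$, a positive solution of $Lu=0$, as the critical weight for $p=1$. For this weight the tail of the kernel is no longer integrable, so the usual splitting into a local part and a harmless global part breaks down. For general $V\geq0$, on the other hand, $\nabla L^{-1/2}$ is known to be of weak type $(1,1)$ with respect to Lebesgue measure (see \cite{Sik04}, \cite{DOY06} and \cite{Ouh26}).

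In this paper we remove both restrictions at once. We prove \eqref{eq: mixed} for every nonnegative potential, with $u$ any positive supersolution of $L$. To our knowledge this is new even for $v=1$ and reverse H\"older potentials.

Let $\Omega\subseteq\RR^d$ be open, $d\geq 1$, and let $0\leq V\in L^1_{\rm loc}(\Omega)$. We denote by $L$ the self-adjoint operator associated to the form
\[\mathcal{E}(\varphi)=\int_\Omega |\nabla\varphi|^2+V|\varphi|^2,\qquad \varphi\in H_0^1(\Omega)\cap L^2(V\,dx),\]
and we write $P_t=e^{-tL}$. A measurable function $u:\Omega\to[0,\infty)$ is a \emph{supersolution} of $L$ if $P_tu\leq u$ a.e.\ for every $t>0$. Examples are the positive $C^2$ functions with $-\Delta u+Vu\geq0$, the ground state when there is one, and the finite Green potentials $\int_0^\infty P_tg\,dt$, $g\geq0$. Such weights need not be doubling, and in this generality they satisfy no Harnack inequality.

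Since no kernel regularity can be expected, we describe our operators by a locality property. Given $1<s\leq\infty$ and $0<\gamma<1$, we say that a linear operator $T$ is \emph{quasi-local of $(s,\gamma)$ type} if there is $C_0\geq 0$ such that, for every $1<q<s$,
\begin{enumerate}[\rm(I)]
\item $T$ is bounded on $L^q(\Omega)$;
\item if $\varphi\geq0$ belongs to the domain of $L^\gamma$ in $L^q(\Omega)$, then
\[|TL^\gamma\varphi|\leq C_0|L^\gamma\varphi|\quad\text{a.e.\ on }\{\varphi=0\}.\]
\end{enumerate}

\begin{rem}
The model case is $T=DL^{-\gamma}$, with $D$ a differential operator with measurable coefficients. Then $TL^\gamma\varphi=D\varphi$ and (II) holds with $C_0=0$. Allowing $C_0>0$ brings in maximal operators and spectral multipliers (see \S~\ref{sec: applications}).
\end{rem}

Our main result is the following. The classes $A_p$ are always the classical ones on $\RR^d$.

\begin{thm}\label{thm: mixed}
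Let $T$ be quasi-local of $(s,\gamma)$ type and let $u$ be a positive supersolution of $L$. Let $v=v_0u^\theta$, where $v_0\in A_\infty$ and $\theta>-1$. Then the inequality
\[uv\left(\left\{x\in\Omega: \frac{|T(fv)(x)|}{v(x)}>t\right\}\right)\leq \frac{C}{t}\int_\Omega |f|uv\]
holds for every $t>0$ and every $f$ such that $fv\in L^1\cap L^\infty$. The constant depends only on $d$, $s$, $\gamma$, $\theta$, $[v_0]_{A_\infty}$ and the constants in {\rm(I)} and {\rm(II)}.
\end{thm}

With $\theta=0$ we get Sawyer's inequality for every $v\in A_\infty$, and with $v=1$ the weak type $(1,1)$ with respect to $u\,dx$. The choice $v=u$ gives the weak type of the conjugated operator $u^{-1}Tu$ with respect to $u^2dx$. Estimates of this last kind are known for the Gaussian Riesz transforms \cite{FGS94} and follow in great generality from \cite{CJLL26}.

Theorem~\ref{thm: mixed} rests on a strong type estimate, which reaches the full exponential range described above.

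\begin{thm}\label{thm: strong}
Let $T$ be quasi-local of $(s,\gamma)$ type and set
\[r_0=\max\left\{s',\frac{d}{2-2\gamma}\right\}.\]
Let $1<p<r_0'$ and let $b$ be a weight with $b^{1-p'}\in A_{p'/r_0}$. Then, for every positive supersolution $u$ and every $0\leq\beta<p$,
\[\int_\Omega|Tf|^p\,b\,u^\beta\leq C\int_\Omega|f|^p\,b\,u^\beta,\qquad f\in L^1\cap L^\infty.\]
The constant depends only on $d$, $s$, $\gamma$, $p$, $\beta$, $[b^{1-p'}]_{A_{p'/r_0}}$ and the constants in {\rm(I)} and {\rm(II)}.
\end{thm}

\begin{rem}
Theorem~\ref{thm: mixed} is false if $u$ is replaced by $u^{1+\varepsilon}$, if $\theta=-1$, or if $\gamma=1$. Theorem~\ref{thm: strong} is false for $\beta=p$. The examples are given in \S~\ref{sec: applications}. Our results do not contain those of \cite{BPQ22} and \cite{BPQ24}, since an $A_1^\rho$ weight need not be comparable to a supersolution. We do not treat the heat maximal operator, nor second order operators under the assumption $V\in\mathrm{RH}_{d/2}$.
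\end{rem}

The proofs use two decompositions, neither of which involves cubes. The first is the obstacle decomposition that Y.~Ouyang, D.~Spector and C.~Stockdale \cite{OSS26} introduced for the Euclidean Riesz transform, and that was extended to sub-Markovian generators in \cite{CJLL26}. We perform it at the variable height $v$. This reduces \eqref{eq: mixed} to a bound on $L^p(uv^{1-p})$, which for $u=v=1$ and $p=2$ is immediate but here is the main difficulty.

The second decomposition sweeps a function onto a level set of $u$ without changing its $L^{-\gamma}$ potential there. The mass that arrives is small because $u$ is a supersolution. What we have to show is that it is also spread out, so that the gain in $L^1$ persists in $L^p$ (Proposition~\ref{prop: sweeping}). This comes from a property of Brownian motion: however it is killed by a time independent potential or boundary, it dies at a distance from its starting point not much larger than the square root of its lifetime (Lemma~\ref{lem: brownian}).

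Section~\ref{sec: prelim} contains these two decompositions. The main theorems are proved in \S~\ref{sec: proofs}, and \S~\ref{sec: applications} deals with the concrete operators and the counterexamples.

\section{Preliminaries and auxiliary results}\label{sec: prelim}

Functions on $\Omega$ are extended by zero, and $L^q$ means $L^q(\Omega)$. The operator $M$ is the uncentered maximal operator over balls, and $M_rf=(M|f|^r)^{1/r}$. The basic properties of $A_p$ weights that we use can be found in \cite{Duo01}. Among them is the Coifman-Rochberg theorem: for $r>1$, $M_rf$ is an $A_1$ weight with constant depending only on $r$ and $d$.

Let $X$ be the Brownian motion in $\RR^d$ with generator $\Delta$ and let $\tau_\Omega$ be its exit time from $\Omega$. For a Borel function $W\geq0$ we set
\begin{equation}\label{eq: functional}
e_t=\chi_{\{t<\tau_\Omega\}}\exp\left(-\int_0^tW(X_\xi)\,d\xi\right).
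\end{equation}
This is a nonincreasing multiplicative functional with values in $[0,1]$. When $W=V$, the Feynman-Kac formula reads $P_tf(y)=\EE_y[e_tf(X_t)]$ for a.e.\ $y$ (see \cite{FOT11}). Together with It\^o's formula and Fatou's lemma, it shows that positive $C^2$ functions with $-\Delta u+Vu\geq0$ are supersolutions. It also gives $|P_tf|\leq e^{t\Delta}|f|\leq Mf$. Moreover, for a ball $B=B(x_B,\ell)$ and $t\geq0$,
\begin{equation}\label{eq: averages}
\frac1{|B|}\int_B|P_tf|\leq 2\sup_{R\geq \ell}\frac{1}{|B(x_B,R)|}\int_{B(x_B,R)}|f|,
\end{equation}
because $\max\{\chi_B,e^{t\Delta}\chi_B\}$ is radially nonincreasing, is constant on $B$ and has integral at most $2|B|$.

The operator $L$ is injective, since $\mathcal{E}(\varphi)=0$ forces $\varphi=0$. For $\lambda>0$ we write $L_\lambda=L+\lambda$, so that
\[L_\lambda^{-\gamma}=\frac1{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}e^{-\lambda t}P_t\,dt\]
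is positive and bounded on every $L^q$. Supersolutions of $L$ are supersolutions of $L_\lambda$. Nonnegative constants are supersolutions, and so are the minimum and the weighted geometric means of two supersolutions.

\begin{lem}\label{lem: J}
Let $0<\gamma<1$, $\lambda>0$ and $1<q<\infty$. Then $L_\lambda^{-\gamma}$ maps $L^q$ onto the domain of $L^\gamma$ in $L^q$, and
\[J_\lambda:=L^\gamma L_\lambda^{-\gamma}=I-U_\lambda,\qquad U_\lambda=\int_0^\infty P_{t/\lambda}\,d\nu(t),\]
where $\nu$ is a probability measure on $(0,\infty)$ depending only on $\gamma$. As $\lambda\to0$, both $\|U_\lambda f\|_q$ and $\|U_\lambda f\|_\infty$ tend to zero, uniformly on bounded subsets of $L^1\cap L^\infty$.
\end{lem}

\begin{proof}
The statement on domains and the identity $J_\lambda=(I-\lambda L_\lambda^{-1})^\gamma$ hold for all sectorial operators (see \cite[Section 3.1]{Haa06}). We have $(1-z)^\gamma=1-\sum_{k\geq1}c_kz^k$ with $c_k\geq0$ and $\sum c_k=1$, and
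\[(\lambda L_\lambda^{-1})^k=\int_0^\infty P_{t/\lambda}\,\frac{t^{k-1}e^{-t}}{(k-1)!}\,dt.\]
This gives $\nu$. The last assertion follows from $\|P_tf\|_1\leq\|f\|_1$, the bound $\|P_tf\|_\infty\leq\min\{\|f\|_\infty,t^{-d/2}\|f\|_1\}$ and dominated convergence.
\end{proof}

Thus condition (II) says that, for $F\in L^q$,
\begin{equation}\label{eq: locality}
L_\lambda^{-\gamma}F\geq0\quad\Longrightarrow\quad |TJ_\lambda F|\leq C_0|J_\lambda F|\ \text{ a.e.\ on }\{L_\lambda^{-\gamma}F=0\}.
\end{equation}

The next lemma is the decomposition of \cite{OSS26} and \cite{CJLL26} with a variable height. We include a proof, based on a contraction argument close to the one used for graphs in \cite{Wan26}.

\begin{lem}\label{lem: obstacle}
Let $\lambda>0$, $0\leq F\in L^1\cap L^\infty$ and $0\leq w\in L^\infty$. There exists a function $g$ with $0\leq g\leq w$ such that
\begin{enumerate}[\rm(a)]
\item $\int gu\leq\int Fu$ for every supersolution $u$, and in particular $\|g\|_1\leq\|F\|_1$;
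\item $\varphi=L_\lambda^{-\gamma}(F-g)$ is nonnegative, and $g=w$ a.e.\ on $\{\varphi>0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H=L_\lambda^\gamma$ and $k\in\mathbb{N}$. By subordination, $k(k+H)^{-1}$ is the integral of $P_t$ against a positive measure of mass $k/(k+\lambda^\gamma)<1$. Hence
\[\Phi_k(\varphi)=(k+H)^{-1}\big(F+(k\varphi-w)_+\big)\]
is an order preserving strict contraction of the real space $L^1\cap L^\infty$. Its fixed point $\varphi_k$ is nonnegative and satisfies
\[H\varphi_k=F-g_k,\qquad g_k=\min\{k\varphi_k,w\}.\]
If $l>k$, then $(l+H)\varphi_k\geq F+(l\varphi_k-w)_+$. So $\varphi_k\geq\Phi_l(\varphi_k)$, and iterating we get $\varphi_k\geq\varphi_l$.

If $u$ is a bounded supersolution, then $k(k+H)^{-1}u\leq u$. By symmetry,
\[\int k\varphi_k\,u\leq\int Fu+\int(k\varphi_k-w)_+\,u,\]
that is, $\int g_ku\leq\int Fu$. In particular $(g_k)$ is bounded in $L^1\cap L^\infty$, and a subsequence converges weakly in $L^2$ to some $g$ with $0\leq g\leq w$. Testing with $\min\{u,N\}\chi_{B(0,N)}$ and letting $N\to\infty$ we obtain (a). Finally, $\varphi_k$ decreases to $\varphi=H^{-1}(F-g)\geq0$. Since $\min\{k\varphi,w\}\leq g_k\leq w$, we have $g=w$ where $\varphi>0$.
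\end{proof}

We now turn to the second decomposition. The point of the following lemma is that its constants do not depend on $W$ or $\Omega$. By the law of the iterated logarithm, the corresponding statement for arbitrary stopping times is false.

\begin{lem}\label{lem: brownian}
Let $e_t$ be as in \eqref{eq: functional}, and let $m$ be a positive random measure on $(0,\infty)$ such that $m((t_1,t_2])\leq e_{t_1}-e_{t_2}$ whenever $t_1<t_2$. There exist $C,c>0$, depending only on $d$, such that for every $y\in\RR^d$ and $\kappa\geq1$
\[\EE_y\,m\big(\{t:|X_t-y|>\kappa\sqrt t\}\big)\leq Ce^{-c\kappa^2}.\]
\end{lem}

\begin{proof}
Let $\sigma_R$ be the exit time from $B(y,R)$. Almost surely the intervals $(\sigma_R,\sigma_{2R}]$, $R\in2^{\mathbb{Z}}$, cover $(0,\infty)$. If $t\in(\sigma_R,\sigma_{2R}]$ and $|X_t-y|>\kappa\sqrt t$, then $\sigma_R<4R^2/\kappa^2$. So it is enough to bound the sum over $R\in 2^{\mathbb{Z}}$ of
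\[I_R=\EE_y\big[e_{\sigma_R}-e_{\sigma_{2R}};\ \sigma_R<4R^2/\kappa^2\big].\]

Fix $R$ and put $\psi(x)=1-\EE_x\,e_{\sigma_{2R}}$ for $x\in B(y,2R)$. Let $\eta$ be the first time at which $|X_t-X_0|=R/2$. If $|x-y|=R/2$, the strong Markov property gives
\[1-\psi(x)=\EE_x\big[e_\eta(1-\psi(X_\eta))\big]\leq 1-\EE_x\psi(X_\eta).\]
By the invariance of Brownian motion under orthogonal maps, $\eta$ and $X_\eta$ are independent under $\PP_x$. Therefore
\begin{equation}\label{eq: fast exit}
\EE_x\big[\psi(X_\eta);\ \eta<4R^2/\kappa^2\big]\leq\PP_x(\eta<4R^2/\kappa^2)\,\psi(x)\leq Ce^{-c\kappa^2}\psi(x).
\end{equation}

Now let $\eta_R$ be the first time after $\sigma_{R/2}$ at which $|X_t-X_{\sigma_{R/2}}|=R/2$. Then $\sigma_{R/2}\leq\eta_R\leq\sigma_R$. Let $G$ be the event $\{\eta_R-\sigma_{R/2}<4R^2/\kappa^2\}$. Using the strong Markov property at $\eta_R$, then at $\sigma_{R/2}$, and \eqref{eq: fast exit}, we get
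\begin{align*}
I_R&\leq\EE_y\big[e_{\eta_R}-e_{\sigma_{2R}};\,G\big]=\EE_y\big[e_{\eta_R}\psi(X_{\eta_R});\,G\big]\leq\EE_y\big[e_{\sigma_{R/2}}\psi(X_{\eta_R});\,G\big]\\
&\leq Ce^{-c\kappa^2}\,\EE_y\big[e_{\sigma_{R/2}}\psi(X_{\sigma_{R/2}})\big]=Ce^{-c\kappa^2}\,\EE_y\big[e_{\sigma_{R/2}}-e_{\sigma_{2R}}\big].
\end{align*}
The last expectations telescope, and their sum over $R$ is at most $2$.
\end{proof}

The following proposition is the central estimate of the article. Its first step is a perturbation formula of the kind used by J.~Dziuba\'nski \cite{Dzi24} to bound $(-\Delta)^{1/2}L^{-1/2}$ on $L^1$.

\begin{prop}\label{prop: sweeping}
Let $0<\gamma<1$, $\lambda>0$ and $0<\varepsilon<1$, and let $r$ and $q$ satisfy
\[\max\left\{1,\frac{d}{2-2\gamma}\right\}<r<q'<\infty.\]
Let $E\subseteq\Omega$ be measurable and let $h$ be a supersolution of $L_\lambda$ with $\chi_E\leq h\leq1$. For every $0\leq g\in L^1\cap L^\infty$ there exists $0\leq\mu\in L^q$ such that $L_\lambda^{-\gamma}(g-\mu)$ is nonnegative and vanishes a.e.\ on $E$, and
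\begin{equation}\label{eq: sweeping}
\int\mu\,\phi\leq C\int g\,h^{1-\varepsilon}M_r\phi
\end{equation}
for every measurable $\phi\geq0$. The constant depends only on $d$, $\gamma$, $r$ and $\varepsilon$.
\end{prop}

\begin{proof}
For $n\in\mathbb{N}$ let $Q_t=e^{-tL_\lambda}$, $Q_t^n=e^{-t(L_\lambda+n\chi_E)}$ and $\varphi_n=(L_\lambda+n\chi_E)^{-\gamma}g\geq0$. Duhamel's formula reads
\begin{equation}\label{eq: duhamel}
Q_t-Q_t^n=\int_0^tQ_{t-\tau}\,n\chi_E\,Q_\tau^n\,d\tau=\int_0^tQ^n_{\tau}\,n\chi_E\,Q_{t-\tau}\,d\tau.
\end{equation}

\emph{Step 1: the swept function.} Consider the generalized arcsine densities and the associated averages
\[k_\tau(\xi)=\frac{\sin\pi\gamma}{\pi}\,\frac{\tau^\gamma}{\xi^\gamma(\tau+\xi)},\qquad K_\tau=\int_0^\infty k_\tau(\xi)\,Q_\xi\,d\xi.\]
A beta integral gives $(\tau+t)^{\gamma-1}=\int_0^t(t-\xi)^{\gamma-1}k_\tau(\xi)\,d\xi$. Hence $\int_0^\infty(\tau+t)^{\gamma-1}Q_t\,dt=\Gamma(\gamma)L_\lambda^{-\gamma}K_\tau$. Multiplying the first identity in \eqref{eq: duhamel} by $t^{\gamma-1}$ and integrating, we obtain
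\[\varphi_n=L_\lambda^{-\gamma}(g-\mu_n),\qquad \mu_n=\int_0^\infty K_\tau\big(n\chi_EQ_\tau^ng\big)\,d\tau\geq0.\]
Let $e_t$ correspond to $W=V+\lambda+n\chi_E$ and put $m(d\tau)=n\chi_E(X_\tau)e_\tau\,d\tau$. By symmetry and the Feynman-Kac formula,
\begin{equation}\label{eq: representation}
\int\mu_n\phi=\int g(y)\,\EE_y\left[\int_0^\infty K_\tau\phi(X_\tau)\,m(d\tau)\right]dy.
\end{equation}
The measure $m$ satisfies the hypothesis of Lemma~\ref{lem: brownian}. Indeed, write $e_t=e_t'e_t''$, where $e_t''=\exp(-n\int_0^t\chi_E(X_\xi)\,d\xi)$ and $e_t'$ is nonincreasing. Then
\[m((t_1,t_2])\leq e'_{t_1}(e''_{t_1}-e''_{t_2})\leq e_{t_1}-e_{t_2}.\]

\emph{Step 2: the mass.} The function $Q_\delta h$ increases to $h$ as $\delta$ decreases to $0$. By the second identity in \eqref{eq: duhamel},
\[h\geq Q_\delta h\geq Q_\delta^nh+\int_0^\delta Q_\tau^n(n\chi_EQ_\delta h)\,d\tau.\]
Iterating, $h\geq\int_0^\infty Q_\tau^n(n\chi_EQ_\delta h)\,d\tau$. We let $\delta\to0$ and use that $h=1$ on $E$. This yields
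\begin{equation}\label{eq: mass}
\EE_y\,m((0,\infty))=\int_0^\infty Q_\tau^n(n\chi_E)(y)\,d\tau\leq h(y)\quad\text{for a.e. }y.
\end{equation}

\emph{Step 3: the spreading.} The Gaussian kernel at time $\xi$ centered at $x$ has a radially nonincreasing majorant centered at $y$ with integral at most $C(1+|x-y|/\sqrt\xi)^d$. So, by Jensen's inequality,
\[e^{\xi\Delta}\phi(x)\leq C\left(1+\frac{|x-y|}{\sqrt\xi}\right)^{d/r}M_r\phi(y)\leq C\left(1+\frac{|x-y|}{\sqrt\tau}\right)^{d}\left(1+\sqrt{\frac\tau\xi}\right)^{d/r}M_r\phi(y).\]
The integral $\int_0^\infty k_\tau(\xi)(1+\sqrt{\tau/\xi})^{d/r}d\xi$ does not depend on $\tau$, and it is finite because $\gamma+d/(2r)<1$. Consequently
\[K_\tau\phi(X_\tau)\leq CZ_\tau^d\,M_r\phi(y),\qquad Z_\tau=1+\frac{|X_\tau-y|}{\sqrt\tau}.\]
By Lemma~\ref{lem: brownian} and the fact that $m$ has mass at most $1$, we have $\EE_y\int Z_\tau^{d/\varepsilon}\,m(d\tau)\leq C$. H\"older's inequality and \eqref{eq: mass} then give
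\[\EE_y\int_0^\infty Z_\tau^d\,m(d\tau)\leq Ch(y)^{1-\varepsilon}.\]
In view of \eqref{eq: representation}, $\mu_n$ satisfies \eqref{eq: sweeping} uniformly in $n$.

\emph{Step 4: the limit.} Since $M_r$ is bounded on $L^{q'}$, the sequence $(\mu_n)$ is bounded in $L^q$. Let $\mu\geq0$ be the weak limit of a subsequence. It satisfies \eqref{eq: sweeping} for bounded $\phi$ with compact support, and hence for all $\phi\geq0$. Along the subsequence, $\varphi_n$ converges weakly in $L^q$ to $L_\lambda^{-\gamma}(g-\mu)$, which is therefore nonnegative. Finally, the spectral theorem gives
\[n\|\chi_EQ_t^ng\|_2^2\leq\langle(L_\lambda+n\chi_E)Q_t^ng,Q_t^ng\rangle\leq\|g\|_2^2/t,\]
and also $\|Q_t^ng\|_2\leq e^{-\lambda t}\|g\|_2$. By dominated convergence $\chi_E\varphi_n\to0$ in $L^2$, so the limit vanishes on $E$.
\end{proof}

If $T$ is quasi-local of $(s,\gamma)$ type and $q<s$, we can apply \eqref{eq: locality} to $F=g-\mu$. This is the form in which the proposition will be used:
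\begin{equation}\label{eq: transfer}
|TJ_\lambda g|\leq C_0|J_\lambda g|+|TJ_\lambda\mu|+C_0|J_\lambda\mu|\quad\text{a.e.\ on }E.
\end{equation}

\section{Proof of the main results}\label{sec: proofs}

We first prove Theorem~\ref{thm: strong} and then pass to the endpoint. Let $T$, $p$ and $b$ be as in that theorem and write $w=b^{1-p'}$. By the openness of the Muckenhoupt classes we can fix $r$ and $q$ with
\begin{equation}\label{eq: exponents}
r_0<r<q'<p'\qquad\text{and}\qquad w\in A_{p'/q'}.
\end{equation}
Then $1<q<s$ and $b\in A_p$, and both $M_r$ and $M_{q'}$ are bounded on $L^{p'}(w)$.

We begin with the case $\beta=0$. The argument follows the ideas of \cite{DM99} and the sharp maximal function method of \cite{Mar04}, with Proposition~\ref{prop: sweeping} in place of kernel estimates.

\begin{prop}\label{prop: classical}
We have $\|Tg\|_{L^p(b)}\leq C\|g\|_{L^p(b)}$ for every $g\in L^q$.
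\end{prop}

\begin{proof}
Let $f$ be bounded with compact support and let $F=T^*f\in L^{q'}$, where $T^*$ is the transpose of $T$. By duality it is enough to prove that $\|F\|_{L^{p'}(w)}\leq C\|M_{q'}f\|_{L^{p'}(w)}$.

Fix a ball $B=B(z,\ell)$, put $\lambda=\ell^{-2}$ and let $0\leq g\leq\chi_{B\cap\Omega}$. For $k\geq1$ we take $E=\Omega\setminus2^kB$ and
\[h(x)=\min\left\{1,\ 2e^{-2^k/\sqrt d}\sum_{i=1}^d\cosh\frac{x_i-z_i}{\ell}\right\}.\]
The sum is invariant under $e^{-\lambda t}e^{t\Delta}$, so $h$ is a supersolution of $L_\lambda$. Moreover $h=1$ on $E$ and $h\leq Ce^{-2^k/\sqrt d}$ on $B$. Proposition~\ref{prop: sweeping} with $\varepsilon=1/2$ gives a function $\mu$ with $\|\mu\|_q\leq Ce^{-c2^k}|B|^{1/q}$. We use \eqref{eq: transfer} on each annulus $2^{k+1}B\setminus2^kB$, and the boundedness of $TJ_\lambda$ on $L^q$ on the ball $2B$. We obtain
\[\int|TJ_\lambda g||f|\leq C_0\int|J_\lambda g||f|+C\sum_{k\geq0}e^{-c2^k}|B|^{1/q}\|f\chi_{2^{k+1}B}\|_{q'}\leq C|B|\inf_BM_{q'}f.\]
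Here the first term was bounded by $C_0\int_B(|f|+U_\lambda|f|)$ and then by \eqref{eq: averages}. Since $\int gJ_\lambda F=\int(TJ_\lambda g)f$, it follows that
\[\frac1{|B|}\int_B|J_\lambda F|\leq C\,M_{q'}f(z)\]
for every ball $B$ of center $z$ and radius $\ell$. We integrate this in $z$ over a ball $B'$ of radius at least $\ell$. By Fubini's theorem and the Coifman-Rochberg theorem,
\begin{equation}\label{eq: large balls}
\frac1{|B'|}\int_{B'}|J_\lambda F|\leq\frac{C}{|B'|}\int_{B'}M_{q'}f\leq C\inf_{B'}M_{q'}f.
\end{equation}

Next, for $\zeta>0$,
\[1-e^{-\zeta}=\left(1-e^{-\zeta}+\int_0^1e^{-t\zeta}dt\right)\left(\frac \zeta{1+\zeta}\right)^{1-\gamma}\left(\frac \zeta{1+\zeta}\right)^{\gamma}.\]
By Lemma~\ref{lem: J} with $1-\gamma$ in place of $\gamma$, we deduce that $I-P_{\ell^2}=SJ_\lambda$, where $S$ is the integral of $P_t$ against a signed measure on $[0,\infty)$ of total variation at most $6$. Then \eqref{eq: averages} and \eqref{eq: large balls} give, for every ball $B$ of radius $\ell$,
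\begin{equation}\label{eq: sharp}
\frac1{|B|}\int_B|F-P_{\ell^2}F|\leq C\inf_BM_{q'}f.
\end{equation}

It remains to run a good-$\lambda$ argument. Let $Q$ be a Whitney cube of $\{MF>t\}$. Let $B$ be a ball of comparable size, with radius $\ell$, which contains $3Q$ and a point where $MF\leq t$. Then $|P_{\ell^2}F|\leq C_dt$ on $B$ and $M(F\chi_{B^c})\leq C_dt$ on $Q$. Hence $MF\leq2C_dt+M((F-P_{\ell^2}F)\chi_B)$ on $Q$. With $K=2C_d+1$, the weak type of $M$ and \eqref{eq: sharp} yield
\[|\{x\in Q: MF(x)>Kt,\ M_{q'}f(x)\leq\delta t\}|\leq C\delta|Q|.\]
The weights $w_N=\min\{w,N\}$ belong to $A_{p'}$ uniformly in $N$. So, for $\delta$ small and independent of $N$,
\[w_N(\{MF>Kt\})\leq\tfrac12K^{-p'}w_N(\{MF>t\})+w_N(\{M_{q'}f>\delta t\}).\]
We multiply by $t^{p'-1}$ and integrate over $(0,R)$. The first integral on the right is finite, because $F\in L^{q'}$ and $q'<p'$, so it can be absorbed. Letting $R$ and $N$ tend to infinity we get the desired estimate.
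\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: strong}]
By Proposition~\ref{prop: classical} we may assume that $\beta>0$. Choose $0<\varepsilon<1$ with $\beta<p(1-\varepsilon)$. By linearity, truncation and Fatou's lemma, it suffices to consider a bounded function $g\geq0$ with compact support.

Fix $t>0$ and $\lambda>0$, and apply Proposition~\ref{prop: sweeping} with
\[E=\{u>t\}\qquad\text{and}\qquad h=\min\{1,u/t\}.\]
Since $M_r$ is bounded on $L^{p'}(w)$, duality and \eqref{eq: sweeping} give
\[\|\mu\|_{L^p(b)}\leq C\|gh^{1-\varepsilon}\|_{L^p(b)}.\]
The operators $J_\lambda$ are uniformly bounded on $L^p(b)$, because $|U_\lambda f|\leq Mf$. We write $Tg=TJ_\lambda g+TU_\lambda g$. By \eqref{eq: transfer}, Proposition~\ref{prop: classical} and the fact that $h=1$ on $E$,
\[\|\chi_ETg\|_{L^p(b)}\leq C\|gh^{1-\varepsilon}\|_{L^p(b)}+C\|U_\lambda g\|_{L^p(b)}.\]
The last term tends to zero as $\lambda\to0$, by Lemma~\ref{lem: J} and dominated convergence. We have thus proved that
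\[\int_{\{u>t\}}|Tg|^p\,b\leq C\int g^p\min\{1,u/t\}^{p(1-\varepsilon)}\,b\]
for every $t>0$. We multiply by $t^{\beta-1}$ and integrate in $t$. Since $0<\beta<p(1-\varepsilon)$,
\[\int_0^\infty t^{\beta-1}\min\{1,u/t\}^{p(1-\varepsilon)}\,dt=Cu^\beta,\]
and the theorem follows.
\end{proof}

The next proposition turns one strong type estimate into a mixed inequality. Notice that nothing is required of $v$.

\begin{prop}\label{prop: endpoint}
Let $T$ be a linear operator which satisfies {\rm(I)} and {\rm(II)} for a single exponent $1<q<\infty$. Let $u$ be a positive supersolution and let $v:\Omega\to(0,\infty)$ be measurable. Assume that for some $1<p<\infty$
\[\int|Tg|^puv^{1-p}\leq C_1\int|g|^puv^{1-p},\qquad g\in L^1\cap L^\infty.\]
Then \eqref{eq: mixed} holds whenever $fv\in L^1\cap L^\infty$, with $C$ depending only on $C_0$ and $C_1$.
\end{prop}

\begin{proof}
By linearity it is enough to show that, for $0\leq F\in L^1\cap L^\infty$, the set $G=\{|TF|>(2C_0+2)v\}$ satisfies
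\[uv(G)\leq(2+C_1)\int Fu.\]
Fix $N\geq1$ and let $Y_N=\{1/N\leq v\leq N,\ u\leq N\}$. For $\lambda>0$ let $g$ and $\varphi$ be given by Lemma~\ref{lem: obstacle} at height $\min\{v,N\}$. By \eqref{eq: locality} applied to $F-g$,
\[|TF|\leq|Tg|+C_0(F+g)+R_\lambda\quad\text{a.e.\ on }\{\varphi=0\},\]
where $R_\lambda=|TU_\lambda(F-g)|+C_0|U_\lambda(F-g)|$. Since $g\leq v$, up to a null set
\[G\subseteq\{\varphi>0\}\cup\{F>v\}\cup\{|Tg|>v\}\cup\{R_\lambda>v\}.\]
We estimate the four sets. On $Y_N\cap\{\varphi>0\}$ we have $g=v$, so
\[uv(Y_N\cap\{\varphi>0\})\leq\int gu\leq\int Fu.\]
Clearly $uv(\{F>v\})\leq\int Fu$. By Chebyshev's inequality and $g\leq v$,
\[uv(\{|Tg|>v\})\leq\int|Tg|^puv^{1-p}\leq C_1\int g^puv^{1-p}\leq C_1\int gu\leq C_1\int Fu.\]
Finally, $uv(Y_N\cap\{R_\lambda>v\})\leq N^{2+q}\|R_\lambda\|_q^q$. For fixed $N$ the functions $F-g$ stay in a bounded subset of $L^1\cap L^\infty$, so this term tends to zero as $\lambda\to0$ by Lemma~\ref{lem: J}. Therefore $uv(G\cap Y_N)\leq(2+C_1)\int Fu$, and we let $N\to\infty$.
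\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: mixed}]
There is $a>1$ such that $v_0\in A_a$. Choose $p>1$ so close to $1$ that $p'>ar_0$ and $\beta=1-\theta(p-1)$ is positive. The hypothesis $\theta>-1$ means precisely that $\beta<p$. Setting $b=v_0^{1-p}$ we have
\[uv^{1-p}=b\,u^\beta\qquad\text{and}\qquad b^{1-p'}=v_0\in A_{p'/r_0}.\]
By Theorem~\ref{thm: strong}, $T$ is bounded on $L^p(uv^{1-p})$. The conclusion follows from Proposition~\ref{prop: endpoint}.
\end{proof}

\begin{rem}
The same proof allows $v=v_0u^\theta h^{-\kappa}$, where $h$ is a second positive supersolution and $0\leq\kappa<1+\theta$. In this case $uv^{1-p}=b\,\tilde u^\beta$, where $\tilde u$ is a weighted geometric mean of $u$ and $h$, and $\beta=1+(\kappa-\theta)(p-1)<p$.
\end{rem}

\section{Application: Schr\"odinger type singular integrals}\label{sec: applications}

We keep $\Omega$ and $V$ arbitrary. We shall consider the operators
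\[\mathcal{R}_1=\nabla L^{-1/2},\qquad T_\gamma=V^\gamma L^{-\gamma},\qquad S_\gamma=V^{\gamma-1/2}\nabla L^{-\gamma},\]
which were studied in \cite{BPQ22} for reverse H\"older potentials. Vector valued operators are treated one component at a time. We also consider the Poisson semigroup $\Pi_y=e^{-y\sqrt L}$, its maximal operator $\Pi^*f=\sup_{y>0}|\Pi_yf|$, and the multipliers of Laplace transform type
\[\mathcal{M}_a=\int_0^\infty a(y)\sqrt L\,\Pi_y\,dy,\qquad a\in L^\infty(0,\infty),\]
which include the imaginary powers of $L$.

The unweighted bounds in the following proposition are for the most part known (see \cite{Sik04}, \cite{DOY06}, \cite{Ouh26} and \cite{KW22}). We give short arguments valid in our generality.

\begin{prop}\label{prop: list}
The following statements hold, with constants independent of $\Omega$ and $V$.
\begin{enumerate}[\rm(a)]
\item Let $D\varphi=\vec\alpha\cdot\nabla\varphi+\alpha_0\varphi$ have measurable coefficients and satisfy $\|D\varphi\|_2^2\leq\mathcal{E}(\varphi)$ on the form domain. Then $DL^{-1/2}$ is quasi-local of $(2,1/2)$ type.
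\item $T_\gamma$ for $0<\gamma<1$, and $S_\gamma$ for $1/2<\gamma<1$, are quasi-local of $(\min\{2,1/\gamma\},\gamma)$ type.
\item $\mathcal{M}_a$ is quasi-local of $(\infty,1/2)$ type. So is $f\mapsto\Pi_{y(\cdot)}f(\cdot)$, uniformly over all measurable functions $y(\cdot)>0$ with finitely many values.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The operator $T=DL^{-1/2}$ is a contraction on $L^2$, and for $F\in L^2$
\begin{equation}\label{eq: D}
TJ_\lambda F=D\varphi,\qquad\varphi=L_\lambda^{-1/2}F.
\end{equation}
The gradient of a Sobolev function vanishes a.e.\ on its zero set, so (II) holds for $q=2$ with $C_0=0$. Proposition~\ref{prop: endpoint} with $u=v=1$ and $p=2$ gives the weak type $(1,1)$, and (I) follows by interpolation. Taking $D=\partial_j$, we see that $L_\lambda^{-1/2}$ maps $L^q$ boundedly into $W^{1,q}(\Omega)$ for $1<q\leq2$. By density \eqref{eq: D} extends to $F\in L^q$, which proves (II).

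(b) Let $1<q<\min\{2,1/\gamma\}$, $0\leq f\in L^1\cap L^\infty$ and $f_t=P_tf$. As in Stein's proof of the Littlewood-Paley inequality \cite{Ste70}, we test the equation $\partial_tf_t=-Lf_t$ with $(f_t+\delta)^{q-1}-\delta^{q-1}$, integrate in $t$ and let $\delta\to0$. This gives
\[\int_\Omega G\leq C_q\|f\|_q^q,\qquad G=\int_0^\infty\big(Vf_t^q+f_t^{q-2}|\nabla f_t|^2\big)\,dt.\]
Fix a point where $V>0$ and split the integrals below at $t=1/V$. For small $t$ we use $f_t\leq Mf$. For large $t$ we use H\"older's inequality, the bound $\int_0^\infty f_t^q\,dt\leq G/V$ and the fact that $(1-\gamma)q'>1$. We obtain
\[V^\gamma\int_0^\infty t^{\gamma-1}f_t\,dt\leq C(Mf+G^{1/q})\]
and, if $\gamma>1/2$,
\begin{align*}
V^{\gamma-1/2}\int_0^\infty t^{\gamma-1}|\nabla f_t|\,dt&\leq G^{1/2}\left(V^{2\gamma-1}\int_0^\infty t^{2\gamma-2}f_t^{2-q}\,dt\right)^{1/2}\\
&\leq CG^{1/2}(Mf+G^{1/q})^{1-q/2}\leq C(Mf+G^{1/q}).
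\end{align*}
So the integrals defining $T_\gamma f$ and $S_\gamma f$ converge absolutely a.e., and (I) holds.

For $F\in L^1\cap L^\infty$, the spectral theorem shows that $\Gamma(\gamma)^{-1}\int_\delta^{1/\delta}t^{\gamma-1}P_tJ_\lambda F\,dt$ converges to $\varphi=L_\lambda^{-\gamma}F$ in $L^2$ as $\delta\to0$, and also in $H^1$ if $\gamma>1/2$. Hence $T_\gamma J_\lambda F=V^\gamma\varphi$ and $S_\gamma J_\lambda F=V^{\gamma-1/2}\nabla\varphi$. These identities extend to $F\in L^q$ as in (a), and they give (II) with $C_0=0$.

(c) We have $\Pi^*f\leq Mf$. The operators $\mathcal{M}_a$ are bounded on $L^q$, $1<q<\infty$, with norm at most $C_q\|a\|_\infty$ (see \cite{Ste70} and \cite{Cow83}). Their truncations to $\delta<y<1/\delta$ converge strongly on $L^2$, and hence on $L^q$. To check (II) we use the subordination formula
\[\Pi_y=\int_0^\infty\pi_y(t)P_t\,dt,\qquad\pi_y(t)=\frac{y}{2\sqrt\pi}\,t^{-3/2}e^{-y^2/4t}.\]
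Let $\varphi\geq0$ be in the domain of $\sqrt L$ in $L^q$. Then $(\Pi_y\varphi-\varphi)/y\to-\sqrt L\varphi$ in $L^q$ as $y\to0$. By monotone convergence,
\[|\sqrt L\varphi|=\frac1{2\sqrt\pi}\int_0^\infty t^{-3/2}P_t\varphi\,dt\quad\text{a.e.\ on }\{\varphi=0\}.\]
Now $\Pi_y\sqrt L\varphi=-\partial_y\Pi_y\varphi$ and $\sqrt L\,\Pi_y\sqrt L\varphi=\partial_y^2\Pi_y\varphi$. So (II) follows from the estimates $|\partial_y\pi_y(t)|\leq Ct^{-3/2}$ and $\int_0^\infty|\partial_y^2\pi_y(t)|\,dy\leq Ct^{-3/2}$.
\end{proof}

Combining this proposition with Theorem~\ref{thm: mixed}, and linearizing the supremum in the case of $\Pi^*$, we arrive at the following result.

\begin{thm}\label{thm: application}
Let $\Omega\subseteq\RR^d$ be open, $0\leq V\in L^1_{\rm loc}(\Omega)$, and let $u$ be a positive supersolution of $L$. Let $v=v_0u^\theta$ with $v_0\in A_\infty$ and $\theta>-1$. Then the inequality
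\[uv\left(\left\{x\in\Omega: \frac{|T(fv)(x)|}{v(x)}>t\right\}\right)\leq \frac{C}{t}\int_\Omega |f|uv\]
holds for $t>0$ and $fv\in L^1\cap L^\infty$, with $C$ independent of $\Omega$, $V$ and $u$, in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $T=\mathcal{R}_1$, or more generally $T=DL^{-1/2}$ with $D$ as in Proposition~\ref{prop: list};
\item $T=T_\gamma$, with $0<\gamma<1$;
\item $T=S_\gamma$, with $1/2<\gamma<1$;
\item $T=\mathcal{M}_a$, and in particular $T=L^{i\alpha}$ with $\alpha\in\RR$;
\item $T=\Pi^*$.
\end{enumerate}
\end{thm}

We point out three consequences. For $V=0$, the Riesz transform of the Dirichlet Laplacian on any bounded domain is of weak type $(1,1)$ with respect to the first eigenfunction and to the torsion function. The constant depends only on $d$.

For $L=-\Delta+|x|^2$ take $u=e^{-|x|^2/2}$, $\theta=1$ and $D=\partial_j+x_j$. Conjugation by $u$ turns $L$ into $\mathcal{O}+d$, where $\mathcal{O}=-\Delta+2x\cdot\nabla$ is the Ornstein-Uhlenbeck operator. We obtain, for every $v_0\in A_\infty$,
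\[\int_{\{|\nabla(\mathcal{O}+d)^{-1/2}(fv_0)|>tv_0\}}v_0\,e^{-|x|^2}dx\leq\frac Ct\int_{\RR^d}|f|v_0\,e^{-|x|^2}dx.\]

Lastly, since the constant does not depend on $u$, the case $v=1$ has a pointwise form. Write $L^{-1}=\int_0^\infty P_t\,dt$. Taking $u=\min\{L^{-1}g,N\}+1/N$ with $g\geq0$ arbitrary, and letting $N\to\infty$, we get by symmetry
\[L^{-1}\chi_{\{|Tf|>t\}}\leq\frac Ct\,L^{-1}|f|\quad\text{a.e.\ in }\Omega.\]

We finish with the examples announced in \S~\ref{sec: intro}.

\begin{prop}
\begin{enumerate}[\rm(a)]
\item Let $\Omega=\RR$, $V=1$, $u=e^x$ and $T=\mathcal{R}_1$. Then $T$ is not bounded on $L^p(u^p)$ for any $1\leq p\leq2$, and it is not of weak type $(1,1)$ with respect to $u^{1+\varepsilon}$ for any $\varepsilon>0$. Moreover, \eqref{eq: mixed} fails for $v=u^{-1}$.
\item Let $d\geq3$, $\Omega=\RR^d\setminus\{0\}$, $V=2d|x|^{-2}$ and $u=|x|^{-d}$. Then $u$ is a supersolution, and $VL^{-1}$ and $\nabla^2L^{-1}$ satisfy {\rm(I)} and {\rm(II)} with $s=d/2$ and $\gamma=1$. Neither of them is of weak type $(1,1)$ with respect to $u$.
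\end{enumerate}
\end{prop}

\begin{proof}
(a) The kernel of $L^{-1/2}$ is $\pi^{-1}K_0(|x-y|)$, where $K_0$ is the modified Bessel function. So $F=\chi_{[-1,0]}$ satisfies $|TF(x)|\simeq x^{-1/2}e^{-x}$ for $x\geq1$, and $TF\notin L^p(u^p)$ for $p\leq2$. For $R$ large and $t=cR^{-1/2}e^{-R}$ we have
\[t\,u^{1+\varepsilon}(\{|TF|>t\})\gtrsim R^{-1/2}e^{\varepsilon R}\to\infty.\]
If $v=u^{-1}$, then $uv=1$ and $|\{|TF|/v>t\}|\gtrsim t^{-2}$ as $t\to0$.

(b) Both $|x|^{-d}$ and $|x|^2$ solve $-\Delta u+Vu=0$ in $\Omega$. Removing the origin does not change $L$, and $V\in\mathrm{RH}_q$ for every $q<d/2$. So (I) follows from \cite{AB07}, while (II) holds because $V$ and $\nabla^2$ are differential operators. Let $\varphi\in C_c^\infty(\RR^d)$ be equal to $|x|^2$ on the unit ball. Then $f=L\varphi$ is bounded, has compact support and vanishes on that ball, so $f\in L^1(u)$. However, $VL^{-1}f=2d$ and $\partial_1^2L^{-1}f=2$ on the unit ball, which has infinite measure with respect to $u\,dx$.
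\end{proof}

\end{document}
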